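\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The binary additive divisor problem in mean\\ beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suvitie proved that
\[
\sum_{f\sim F}\sum_{n\sim N}\Big|\sum_{l\sim L}d(n+l)d(n+l+f)-\textrm{main term}\Big|^{2}
\ll N^{2+\eps}+N^{1+\eps}LF .
\]
We show that the first term may be replaced by
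$N^{3/2+\eps}L(\min(F,L)/\sqrt N)^{\delta}$ with an absolute constant $\delta>0$.
Thus, for every length $L\le N^{1/2-\eta}$, square-root cancellation holds on average
over only $N^{1/2-\delta\eta}$ shifts. We also obtain an asymptotic formula with a power
saving in almost all intervals of length $N^{1/2-\delta\eta/2}$, simultaneously for all
shifts up to $N^{1/2-\eta}$.
\end{abstract}

\section{Introduction}

The binary additive divisor problem asks for the asymptotic behavior of
$\sum_{n\le x}d(n)d(n+f)$. Ingham found the leading term and Estermann the full main
term. The spectral theory of automorphic forms entered with Deshouillers and Iwaniec, and
Motohashi \cite{Mot} gave an exact spectral formula, uniform in the shift. His paper also
recounts the history. For higher divisor functions the leading term was recently
established by Walsh \cite{Walsh}.

More is known in mean. Ivi\'c and Motohashi \cite{IM} averaged the square of the error
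term over the shift. Following work of Jutila on cusp forms, Suvitie \cite{Suv} also
averaged over the position of a short interval. With $m(x;f)$ as in \cite[(1.12)]{Mot},
and with $n\sim N$ meaning $N<n\le 2N$, put
\[
S=\sum_{f\sim F}\sum_{n\sim N}\Big|\sum_{l\sim L}d(n+l)d(n+l+f)
-\frac{6}{\pi^{2}}\int_{(L+n)/f}^{(2L+n)/f}m(x;f)\,dx\Big|^{2}.
\]
Her main theorem states that for $1\le L\le N$ and $1\le F\ll N^{1-\eps}$
\begin{equation}\label{suv}
S\ll N^{2+\eps}+N^{1+\eps}LF .
\end{equation}
Related bounds for cusp forms are in \cite{Suv2} and \cite{NPR}. Methods of
multiplicative number theory apply to much shorter intervals \cite{MRSTT}, \cite{PSW},
but with savings far smaller than a square root.

The second term of \eqref{suv} expresses square-root cancellation, and it dominates only
if $FL\ge N$. For a bounded shift, \eqref{suv} is nontrivial only if $L>\sqrt N$. We
improve on both points.

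\begin{thm}[Main theorem]\label{main}
There is an absolute constant $\delta\in(0,1)$ such that, for $N\ge1$, $1\le L\le N$ and
$1\le F\ll N^{1-\eps}$,
\[
S\ll N^{1+\eps}LF+N^{\eps}\min\bigg\{N^{2},\;
N^{3/2}L\Big(\frac{\min(F,L)}{\sqrt N}\Big)^{\delta}\bigg\}.
\]
The same bound holds with $f\sim F$ replaced by $1\le f\le F$.
\end{thm}

\begin{cor}\label{cor}
Let $0<\eta\le 1/2$.

\textup{(i)} If $L\le N^{1/2-\eta}$ and $N^{1/2-\delta\eta}\le F\ll N^{1-\eps}$, then
$S\ll N^{1+\eps}LF$.

\textup{(ii)} If $N^{1/2-\delta\eta/2}\le L\le N$, then all but $O(N^{1-\delta\eta/8})$
integers $n\sim N$ satisfy
\[
\sum_{l\sim L}d(n+l)d(n+l+f)=\frac{6}{\pi^{2}}\int_{(L+n)/f}^{(2L+n)/f}m(x;f)\,dx
+O(LN^{-\delta\eta/8})
\]
simultaneously for all $1\le f\le N^{1/2-\eta}$.
\end{cor}

With $\delta=0$ the theorem follows quickly from \eqref{suv}, because the shift and the
length play symmetric roles once the square is opened (Lemma \ref{sym}). That argument
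stops at $\sqrt N$ in both parts of the corollary. To pass this point we must save a power
in the term $N^{2}$ of \eqref{suv} itself, for $L$ near $\sqrt N$ and for almost $\sqrt N$
shifts at once.

We do so by an inverse argument. Voronoi's formula on Farey arcs, as in Jutila's method
\cite{Jut}, turns a large variance into a large norm for a sum of operators on $L^2(\R)$.
The Hilbert--Schmidt bound for this norm has the strength of \eqref{suv}; compare
Bernstein and Reznikov \cite{BR}. We take the fourth moment instead. It forces the error
term to have quadratic structure in the sense of Gowers \cite{Gow}. In the spirit of
degree lowering \cite{PP} we reduce this to linear structure, using a ring argument of the
kind found in \cite{BKT}. The polynomial method, as in \cite{BP}, then shows that $d(n)$
has a component which locally resembles the coefficients of a theta function. This is
excluded by amplification with Hecke operators \cite{DFI}, \cite{IS}.

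The theorem falls short of what one expects, namely the following.

\begin{conj}\label{con}
$S\ll N^{1+\eps}LF$ for all $1\le L\le N$ and $1\le F\ll N^{1-\eps}$.
\end{conj}

\begin{rem}
We have not been able to prove this. Comparing the means of the error term over intervals
of dyadic lengths shows that the case of bounded $F$ contains the conjectured pointwise
bound $x^{1/2+\eps}$. Our proof is by contradiction, and we do not compute a value of
$\delta$.
\end{rem}

\section{Notation and auxiliary lemmas}

\subsection{The error term}

We write $e(t)=e^{2\pi it}$, and $\E$ denotes an average. Let $c_q(f)$ be Ramanujan's sum,
let $\gamma_0$ be Euler's constant, and put $\lambda_q(t)=\log(t/q^2)+2\gamma_0$. For
$f\ge1$ Motohashi's density has the expansion
\[
\mu_f(t)=\frac{6}{\pi^2f}\,m(t/f;f)=\sum_{q\ge1}\frac{c_q(f)}{q^{2}}\lambda_q(t)\lambda_q(t+f).
\]
Put $\Delta_f(x)=\sum_{n\le x}d(n)d(n+f)-\int_0^x\mu_f$. For $f=0$ we take for $\mu_0$ the
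cubic polynomial in $\log t$ for which $\Delta_0(x)\ll x^{1/2+\eps}$ \cite{Wil}. Define
\begin{align*}
V(F,L)&=\sum_{0\le f\le F}\int_{x\asymp N}|\Delta_f(x+L)-\Delta_f(x)|^2\,dx,\\
V_\omega(F,L)&=\sum_{0\le f\le F}\int_{x\asymp N}
\Big|\int\omega\Big(\frac{x-t}{L}\Big)d\Delta_f(t)\Big|^2dx .
\end{align*}
The constants in $x\asymp N$ are absolute and may change from one occurrence to the next.
Passing between sums over $n$ and integrals over $x$ costs $O(N^{1+\eps}F)$. So it is
enough to prove Theorem \ref{main} for $V$, and \eqref{suv} gives
\begin{equation}\label{V}
V(F,L)\ll N^{\eps}(N^2+NLF)\qquad(0\le L\ll N,\ 1\le F\ll N^{1-\eps}).
\end{equation}
By partial integration the same holds for $V_\omega$ if $\omega$ is a fixed Schwartz
function and $L\ll N^{1-\eps}$. If the functions $W_f$ are supported on $t\asymp N$ and
$W_f'\ll 1/N$, then $\int W_f\,d\Delta_f\ll N^{-2}\iint|\Delta_f(t)-\Delta_f(t')|\,dt\,dt'$.
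Hence \eqref{V} gives
\begin{equation}\label{smooth}
\sum_{0\le f\le F}\Big|\int W_f\,d\Delta_f\Big|\ll N^{1/2+\eps}F .
\end{equation}

\begin{lem}\label{sym}
If $1\le L\le\min(F,\sqrt N)$ and $F\ll N^{1-\eps}$, then
\[
V(F,L)\ll N^{1+\eps}LF+\frac LF\sup_{h\ll F}V(L,h).
\]
\end{lem}

\begin{proof}
Let $\mathfrak s(f)=\sum_q b_qc_q(f)q^{-2}$ with $b_q\ll\log^2(qN)$, and define
$\tilde{\mathfrak s}$ likewise. Then $\mathfrak s(f)=\sum_{k|f}\beta_k$ with
$\beta_k\ll k^{-1}\log^2(kN)$. Counting multiples, and identifying the mean value by the
orthogonality of Ramanujan sums, we get for $X\ll N$
\begin{equation}\label{sing}
\sum_{1\le f\le X}\mathfrak s(f)\tilde{\mathfrak s}(f)
=X\sum_q\varphi(q)b_q\tilde b_qq^{-4}+O(N^\eps).
\end{equation}

We may take $L$ integral. Choose smooth $W,\omega\ge0$, compactly supported in
$(0,\infty)$ and $\R$ respectively, such that
\[
\Omega(t,t')=\frac1F\int W\Big(\frac xN\Big)\omega\Big(\frac{t-x}F\Big)
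\omega\Big(\frac{t'-x}F\Big)dx
\]
is at least $1$ when $t\asymp N$ and $|t-t'|\le F$. Put $\mu(n,m)=\mu_{|m-n|}(\min(m,n))$.
Since $\mu_f'\ll N^{\eps-1}$ and $L^2\le N$, it suffices to bound
\[
\sum_{n,m}\Omega(n,m)\Big(\sum_{1\le l\le L}d(n+l)d(m+l)-L\mu(n,m)\Big)^2
=\Sigma_1-2\Sigma_2+\Sigma_3 ,
\]
where the square has been expanded in the obvious order. Let
\[
\Sigma_0=L^2\iint\Omega(t,t')\sum_q\varphi(q)q^{-4}\lambda_q(t)^2\lambda_q(t')^2\,dt\,dt' .
\]
By \eqref{sing} and partial summation in $m$, we have $\Sigma_3=\Sigma_0+O(N^{1+\eps}L^2)$.
For fixed $m-n$ the function $\Omega\mu$ has derivative $O(N^{\eps-1})$, so \eqref{smooth}
gives $\Sigma_2=\Sigma_3+O(N^\eps(L^3F+L^2F\sqrt N))$. Finally
\[
\Sigma_1=\frac1F\sum_{l,l'\le L}\int W\Big(\frac xN\Big)
\Big(\sum_n\omega\Big(\frac{n-x}F\Big)d(n+l)d(n+l')\Big)^2dx .
\]
With $h=|l-l'|$ the inner sum is $A+B+O(N^{\eps-1}FL)$, where
\[
A=\int\omega\Big(\frac{t-x}F\Big)\mu_h(t)\,dt,\qquad
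B=\int\omega\Big(\frac{t-x-\min(l,l')}F\Big)d\Delta_h(t).
\]
The terms $A^2$ contribute $\Sigma_0+O(N^{1+\eps}LF)$ by \eqref{sing}. In the terms $AB$ we
integrate over $x$ first and use \eqref{smooth}, obtaining $O(N^{1/2+\eps}L^2F)$. The terms
$B^2$ contribute $O(LF^{-1}\sup_{h\ll F}V(L,h))$. The terms $\Sigma_0$ cancel, and all
other errors are $O(N^{1+\eps}LF)$.
\end{proof}

\subsection{Wave packets}\label{pack}

In the rest of this section and in Section \ref{hard}, the pair $(N,M)$ runs through a
sequence along which $M\to\infty$ and
\begin{equation}\label{seq}
M\le N^{1/100},\qquad \log N+\max_{n\le N^2}d(n)\le M^{o(1)} .
\end{equation}
All objects may depend on the term of the sequence, and limits are taken along a fixed
nonprincipal ultrafilter. We write $X\lesssim Y$, or $Y\gtrsim X$, for $|X|\le M^{o(1)}Y$.
An estimate that holds for every choice of a parameter is then uniform in it, as one sees
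by making the worst choice. \emph{Negligible} means $O(N^{-A})$ for every fixed $A$, and
negligible errors are usually omitted.

For the following facts see \cite[Chapters 1, 2 and 4]{Fol}. For $z=(u,v)\in\R^2$ let
$\rho(z)\varphi(t)=e(vt-uv/2)\varphi(t-u)$. Up to a scalar of modulus one,
$\rho(z)\rho(z')=\rho(z+z')$. For $\gamma\in SL_2(\R)$ there is a unitary operator
$U_\gamma$ on $L^2(\R)$, unique up to a scalar, with
$U_\gamma\rho(z)=\rho(\gamma z)U_\gamma$. If
$\gamma=\left(\begin{smallmatrix}a&c\\ b&a'\end{smallmatrix}\right)$ and $c\ne0$, then
\begin{equation}\label{meta}
U_\gamma\varphi(u')=|c|^{-1/2}\int\varphi(u)\,e\Big(\frac{au^2-2uu'+a'u'^2}{2c}\Big)du .
\end{equation}
A \emph{packet at $z$} is a function $\rho(z)\varphi$ such that each Schwartz seminorm of
$\varphi$ is $\lesssim1$. If $\|\gamma\|\lesssim1$, then $U_\gamma$ takes it to a packet at
$\gamma z$.

Write $\varphi\varphi^*$ for the operator $\psi\mapsto\langle\psi,\varphi\rangle\varphi$
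and $\|\cdot\|_r$ for the Schatten norms. One has
$\int\rho(z)\varphi\varphi^*\rho(z)^*dz=\|\varphi\|^2\,\mathrm{Id}$. Let
$\xi\mapsto\xi^\perp$ be the rotation by a right angle for which
$\rho(z)\rho(\xi^\perp)\rho(z)^*=e(-\xi\cdot z)\rho(\xi^\perp)$. The transform
$\widehat T(\xi)=\Tr(T\rho(\xi^\perp)^*)$ satisfies Parseval's identity, and
$T=\int\widehat T(\xi)\rho(\xi^\perp)d\xi$. For $T=\int a(z)\rho(z)\Xi\rho(z)^*dz$ it follows,
using interpolation for the first claim, that
\begin{equation}\label{toep}
\|T\|_r\le\|a\|_{L^r}\|\Xi\|_1\quad(1\le r\le\infty),\qquad
\widehat T=\widehat a\,\widehat\Xi .
\end{equation}

Let $h_j$ be the Hermite functions and let $\mathcal H_D$ be the span of those with
$j\le D$. The numbers $|\langle\rho(z)h_0,h_j\rangle|^2$ form a Poisson distribution with
mean $\pi|z|^2$. Thus, for $\log^3N\le D\lesssim1$, the space $\mathcal H_D$ corresponds to
the disc $\pi|z|^2\le(1+o(1))D$, up to negligible errors. Mehler's formula gives
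\begin{equation}\label{mehler}
\Tr(J\rho(z))\ll De^{-\pi D|z|^2},\qquad\text{where } J=\sum_je^{-j/D}h_jh_j^* .
\end{equation}

The divisor function enters through the functional
\[
\Theta(\varphi)=\sum_{n\ge1}d(n)(2n)^{-1/4}\varphi(\sqrt{2n}).
\]
Trivially $\Theta(\varphi)\lesssim N^{1/4}$ for a packet at $z$ with $|z|\lesssim\sqrt N$.

\begin{lem}\label{theta}
\textup{(i)} Let $\gamma\in SL_2(\Z)$ with $\|\gamma\|\lesssim1$, and let $\varphi$ be a
packet at $z$, where $|z|\lesssim\sqrt N$. If the first coordinates of $z$ and $\gamma z$
are positive and $\gtrsim\sqrt N$, then
$\Theta(U_\gamma\varphi)=\epsilon_\gamma\Theta(\varphi)+O(N^{-1/2})$ with
$|\epsilon_\gamma|=1$.

\textup{(ii)} If $\ell$ is prime, then
$2\sqrt\ell\,\Theta(\varphi)=\sum_g\epsilon_g\Theta(U_g\varphi)$ with $|\epsilon_g|=1$.
Here $\sqrt\ell\,g$ runs over $\diag(1,\ell)$ and
$\left(\begin{smallmatrix}\ell&0\\ b&1\end{smallmatrix}\right)$, $0\le b<\ell$.

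\textup{(iii)} If $\varphi$ is a packet at $0$ of norm one and $N^{1/4}\le Z\le N$, then
$\int_{|z|\le Z}|\Theta(\rho(z)\varphi)|^2dz\ll Z^2\log^3N$.
\end{lem}

\begin{proof}
(i) If $c=0$, then $U_\gamma$ multiplies by $e(bu^2/2)$, which is $1$ at $u=\sqrt{2n}$.
Otherwise cut $\varphi$ off smoothly to $|u-z_1|\le z_1/2$. Apply Voronoi's formula
\cite[Theorem 1.7]{Jut} with the twist $e(-an/c)$ and the weight
$u^{-1/2}\varphi(u)e(au^2/2c)$, where $u=\sqrt{2n}$. The main term is negligible, since
this weight has frequency $(\gamma z)_1/c$ in $u$. The terms with $K_0$ are negligible too.
With $u'=\sqrt{2m}$, the remaining kernel is
\[
-\frac{2\pi}{|c|}Y_0\Big(\frac{2\pi uu'}{|c|}\Big)
=\frac1{\sqrt{|c|uu'}}\sum_\pm e\Big(\pm\frac{uu'}{|c|}\pm\frac18\Big)(1+\cdots),
\]
where the dots stand for an asymptotic series in $c/(uu')$. The dual twist is $e(a'm/c)$.
By \eqref{meta}, the two leading terms give $\Theta(U_\gamma\varphi)$ and
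$\Theta(U_{-\gamma}\varphi)$, up to scalars of modulus one. The latter is negligible
because $(-\gamma z)_1$ is large and negative. The lower terms give packets multiplied by
$M^{o(1)}/N$.

(ii) Insert $2d(n)=d(\ell n)+d(n/\ell)$, and detect the multiples of $\ell$ in the first
term by additive characters.

(iii) The relevant points $\sqrt{2n}\ll Z$ are $\gg1/Z$ apart. By the large sieve, the
integral over $v$ is $\ll Z\sum_{n\ll Z^2} d(n)^2n^{-1/2}|\varphi(\sqrt{2n}-u)|^2$. Now
integrate over $u$.
\end{proof}

\subsection{Three inverse lemmas}

Let $Q\to\infty$ with $Q\lesssim1$, and let $\mathcal P$ be a set of primitive integer
vectors in $[1,Q]^2$. We write $[p,p']$ for the determinant. Let $\pp\asymp M$ be prime and
$\F=\Z/\pp\Z$. Norms of functions on $\F$ are normalized. The height of a reduced fraction
$a/b$ is $\max(1,|ab|)$.

We use the following standard results \cite[Chapters 2, 6 and 11]{TV}, where $K\ge2$.
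By the Balog--Szemer\'edi--Gowers theorem, a set $X$ with $|X|^3/K$ solutions of
$x_1+x_3=x_2+x_4$ has a subset $X'$ with $|X'|\ge K^{-O(1)}|X|$ and
$|X'\pm X'|\le K^{O(1)}|X|$. By Ruzsa's inequalities, the relation $|X+Y|\lesssim\pp$ is
transitive on sets of size $\gtrsim\pp$, and any sum or difference of boundedly many
related sets has size $\lesssim\pp$. If $|X|\gtrsim\pp$ and $|X+Y|\lesssim\pp$, then $Y$ is
covered by $\lesssim1$ translates of $X-X$. Lastly, for pairwise independent $p_i\in\F^2$,
three applications of Cauchy's inequality, the first of which removes $\phi_2$, give
\begin{equation}\label{vN}
\Big|\E_{y\in\F^2}\prod_{i=1}^4\phi_i(p_i\cdot y)\Big|
\le\|\phi_1\|_\infty\|\phi_2\|_2\|\phi_3\|_{U^3}\|\phi_4\|_\infty .
\end{equation}
Below, $\prod^*$ is a product over $1\le i\le4$ whose second and fourth factors are
conjugated.

\begin{lem}\label{quad}
For $p\in\mathcal P$ let $\Lambda_p\subset\F^2$ be the graph of a function $r_p$ on a
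subset of $\F$, with $|\Lambda_p|\gtrsim\pp$ and $|\Lambda_p+\Lambda_p|\lesssim\pp$. Let
\[
k_p(j)=\E_{(h,r)\in\Lambda_p}c_p(h)\phi_p(j+h)e(rj/\pp),\qquad
|c_p|\le1,\quad\|\phi_p\|_2\lesssim1 .
\]
Suppose that $Q^{6-o(1)}$ quadruples of distinct $p_i\in\mathcal P$ satisfy
\[
\max_{\xi,t_1,\dots,t_4}\Big|\E_{y\in\F^2}\,e(\xi\cdot y/\pp)
{\prod}^*k_{p_i}(p_i\cdot y+t_i)\Big|\gtrsim1 .
\]
Then some $r_p$ takes only $\lesssim1$ values.
\end{lem}

\begin{proof}
Suppose not. For one of the quadruples put $\mathbf Py=(p_i\cdot y)_i\in\F^4$ and
$\varsigma(h)=\sum(-1)^{i-1}r_{p_i}(h_i)p_i$. Up to a factor $M^{o(1)}$ the average is
\[
\E_{x\in\F^4}\Phi(x)\,\E_yC(x-\mathbf Py)\,e\big((\xi+\varsigma(x-\mathbf Py))\cdot y/\pp\big),
\]
where $\|\Phi\|_2\lesssim1$, $|C|\le1$, and $C=0$ wherever $\varsigma$ is undefined. Apply
Cauchy's inequality in $x$, call the second variable $y-w$, put $h=x-\mathbf Py$ and sum
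over $y$. We find that $\varsigma(h+\mathbf Pw)=\varsigma(h)$ for $\gtrsim\pp^6$ pairs
$(h,w)$. Fix $h$ and $p_2\cdot w$ so that $\gtrsim\pp$ values of $w$ remain, and take the
determinant of this equation with $p_4$. It follows that $\Lambda_{p_3}$ shares
$\gtrsim\pp$ points with a translate of
\begin{equation}\label{comm}
\diag\big(a(p_2),-1/a(p_4)\big)\Lambda_{p_1},\qquad\text{where } a(p)=[p_3,p]/[p_1,p].
\end{equation}
So these two sets have a sumset of size $\lesssim\pp$.

Fix $p_1,p_3$ and write $\Lambda=\Lambda_{p_1}$. Let $\mathcal R$ consist of the pairs
$(a,b)$ of rationals of height $\lesssim1$ with $|\Lambda+\diag(a,b)\Lambda|\lesssim\pp$.
(Its elements are sequences, identified along the ultrafilter.) For such a pair,
$\diag(a,b)\Lambda$ is covered by $\lesssim1$ translates of $\Lambda-\Lambda$, so
$\mathcal R$ is a ring. If exactly one of $a,b$ vanishes, the sumset has at least
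$|\Lambda|$ times as many elements as $r_{p_1}$ has values, so $(a,b)\notin\mathcal R$.
If $(a,b)\in\mathcal R$ and $ab\ne0$, then $(1/a,1/b)\in\mathcal R$. Hence $\mathcal R$ is
the graph of a field embedding $\iota$, defined on some field $\mathbb K$. By \eqref{comm},
any two of our quadruples with the given $p_1,p_3$ satisfy
\begin{equation}\label{iota}
\iota\big(a(p_2)/a(p_2')\big)=a(p_4')/a(p_4).
\end{equation}
In particular $p_2$ determines $p_4$, and we write $p_4=p_2^*$. A pair $(p_1,p_3)$
therefore lies in at most $Q^2$ quadruples. So there are $Q^{4-o(1)}$ pairs for which the
set $\mathcal Q$ of admissible $p_2$ has $Q^{2-o(1)}$ elements. Consider such a pair.

We claim that $\iota$ is defined and is the identity on all rationals of height
$Q^{O(1)}$. For some $q$, the set $\mathcal N=\{n:(q,n)\in\mathcal Q\}$ has $Q^{1-o(1)}$
elements. Fix $p_2'\in\mathcal Q$. The M\"obius function $\zeta(n)=a((q,n))/a(p_2')$ maps
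$\mathcal N$ into $\mathbb K$. Choose $h\ne0$ and three numbers $n_i\in\mathcal N$ with
$n_i+h\in\mathcal N$. The M\"obius map $\zeta(n)\mapsto\zeta(n+h)$ is then defined over
$\mathbb K$, and so is its only fixed point $\zeta(\infty)$. Hence
$(n-n_1)/(n_2-n_1)$ is the image of $\zeta(n)$ under one M\"obius map over $\mathbb K$.
Thus all ratios of differences of $\mathcal N$ lie in $\mathbb K$, and \eqref{iota} gives
their images by an explicit formula. Every positive integer $k\le\sqrt Q$ is such a ratio,
since $(n,n')\mapsto kn+n'$ cannot be injective on $\mathcal N^2$. If the formula gave
$\iota(k)\neq k$ for some $k\le\sqrt Q$, the least such $k$ would contradict
$\iota(k)=\iota(k-1)+1$. The claim follows by expanding integers in base
$\lfloor\sqrt Q\rfloor$.

By \eqref{iota}, the product $a(p)a(p^*)$ is now constant on $\mathcal Q$. So there is a
nonsingular integer matrix $g$, with coprime entries of size $Q^{O(1)}$, such that $gp_1$
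is parallel to $p_3$ and $gp=\nu_pp^*$ for $p\in\mathcal Q$. The integer $\nu_p$ divides
$\det g$. By the divisor bound it has one value $\nu$ for $Q^{2-o(1)}$ vectors $p$. These
lie in the lattice $gp\equiv0\pmod\nu$, which has index at least $|\nu|$ and so contains
$O(1+Q^2/|\nu|)$ elements of $\mathcal P$. Therefore $|\nu|\le Q^{o(1)}$. Two of these
vectors have determinant $Q^{2-o(1)}$, whence $\|g\|\le Q^{o(1)}$. This leaves only
$Q^{2+o(1)}$ pairs $(p_1,p_3)$, a contradiction.
\end{proof}

\begin{lem}\label{lin}
For $p\in\mathcal P$ let $s_p$ be real with $Q^{-o(1)}\le|s_p|\le Q^{o(1)}$. Suppose that
$|\sum(-1)^is_{p_i}p_i|\le Q^{-200}$ for $Q^{6-o(1)}$ quadruples. Then there is an $s$ such
that $s_p=s+O(Q^{-10})$ for $Q^{2-o(1)}$ vectors $p$.
\end{lem}

\begin{proof}
Call a set \emph{large} if it has at least $Q^{2-o(1)}$ elements. Round the points $s_pp$
to the grid $Q^{-200}\Z^2$, where they remain distinct. An equation $x_1-x_2+x_3-x_4=c$ has
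at most as many solutions as the one with $c=0$. So, by the Balog--Szemer\'edi--Gowers
theorem, we may pass to a large subset whose rounded points have at most $Q^{2+o(1)}$
differences. Take a most frequent nonzero difference, arising from $p_1,p_2$ say. For a
large set of $p$ there is a $p'\ne p$ with
\[
s_p[p,p']=s_{p_1}[p_1,p']-s_{p_2}[p_2,p']+O(Q^{-199}).
\]
Choose integers $m,m'$ with $1\le m\le Q^{20}$ and $|ms_{p_2}/s_{p_1}-m'|\le Q^{-20}$. Then
\[
\sigma_p=\frac{m[p_1,p']-m'[p_2,p']}{[p,p']}=\frac{ms_p}{s_{p_1}}+O(Q^{-18})
\]
is a nonzero rational with denominator at most $Q^2$. A relation $x_1+x_3=x_2+x_4$ between
rounded points therefore holds exactly for the points $\sigma_pp$. So the latter form a
large set $X\subset\mathbb Q^2$ with $|X-X|\le Q^{2+o(1)}$. It suffices to show that
$\sigma_p$ is constant on a large set.

Let $\theta$ be the infimum of the fixed numbers $\theta'$ such that, after a common
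rational scaling, a large set of the $\sigma_p$ have height at most $Q^{\theta'}$. If
$\theta=0$ we are done by the pigeonhole principle. Suppose that $\theta>0$. Fix $k$ so
large that $n=\lfloor k^2/4\rfloor$ satisfies $n\theta>2k(\theta+2)+2$, and then fix a
sufficiently small $\epsilon>0$. Scale and restrict $X$ so that all heights are at most
$Q^{\theta+\epsilon}$. For $x=\sigma_pp$ let $a_x$ and $b_x$ be the numerator and
denominator of $\sigma_p$. By the definition of $\theta$, almost all heights exceed
$Q^{\theta-\epsilon}$, and
\begin{equation}\label{nodiv}
\text{no integer $>Q^{2\epsilon}$ divides $a_x$, or $b_x$, for a large set of $x$.}
\end{equation}
By the divisor bound, almost all pairs $x,x'$ then have
$(a_x,a_{x'}),(b_x,b_{x'})\le Q^{2\epsilon}$. Apply the pigeonhole principle to the tuples
$(x,x_1,\dots,x_n)$ all of whose entries and pairs have these typical properties. We
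obtain $y_1,\dots,y_n\in X-X$ and a large set of $x\in X$ for which $x$ and the points
$x_j=x-y_j$ form such a tuple.

The quotients of $b_x$ and $b_{x_j}$ by $(b_x,b_{x_j})$ divide the denominator of $y_j$.
By the divisor bound and \eqref{nodiv} we may thus assume that
$b_x,b_{x_j}\le Q^{4\epsilon}$, and so $|a_x|,|a_{x_j}|\ge Q^{\theta-5\epsilon}$. Siegel's
lemma gives a nonzero integer polynomial $\mathcal F$ in two variables, of degree at most
$k$ and with coefficients at most $Q^{k(\theta+2)}$, which vanishes at every $y_j$. With
$b=b_x\prod b_{x_j}$, the integer $b^k\mathcal F(x)=b^k(\mathcal F(x)-\mathcal F(y_j))$ is
divisible by every $a_{x_j}$. Its size is at most $Q^{2k(\theta+2)+1}$, while the least
common multiple of the $a_{x_j}$ exceeds $Q^{n\theta-1}$. Hence $\mathcal F(x)=0$.

So a large subset of $X$ lies on an irreducible curve of degree at most $k$. If this is
not a line, B\'ezout's theorem shows that each nonzero difference occurs at most $k^2$
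times in that subset, contradicting the bound for $|X-X|$. If it is a line, it misses the
origin and has an equation $v\cdot x=c\neq0$ with integer coefficients of size $Q^{O(1)}$.
Then every $a_x$ divides $c$, and the divisor bound contradicts \eqref{nodiv}.
\end{proof}

\begin{lem}\label{rat}
Let $\psi,\psi'\in L^2(\R)$ be unit vectors and let $s\in\R$. If
\[
\sum_{k\in\Z^2,\ |k|\le2Q}|\langle\rho(sk)\psi',\psi\rangle|\ge Q^{2-o(1)},
\]
then $s^2=r+O(Q^{-2+o(1)})$ for a rational $r$ with denominator at most $Q^{o(1)}$.
\end{lem}

\begin{proof}
Let $\kappa(t)=\min(Q,\|t\|^{-1})$, where $\|t\|$ is the distance to the nearest integer.
Open the square and sum over $k_2$. The inequality $2|ab|\le|a|^2+|b|^2$ then gives
\[
\sum_{|k_2|\le 2Q}|\langle\rho(sk)\psi',\psi\rangle|^2
\ll\iint|\psi'(u-sk_1)|^2|\psi(u')|^2\kappa(s(u-u'))\,du\,du' .
\]
Hence $\sum_{|k_1|\le2Q}\kappa(t+s^2k_1)\ge Q^{2-o(1)}$ for some $t$. So
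$\|t+s^2k_1\|\le Q^{-1+o(1)}$ for $Q^{1-o(1)}$ values of $k_1$, and the conclusion is
Vinogradov's lemma \cite[Lemma 3.2]{GT}.
\end{proof}

\section{Proofs of the results}

\subsection{Theorem \ref{main}}

Fix a real even $w$ such that $\widehat w$ is supported in $1/2\le|\xi|\le2$ and
$\sum_{j\in\Z}\widehat w(2^j\xi)=1$ for $\xi\ne0$. We take $\widehat w$ in the Gevrey class
of order $3/2$, so that $w(t)\ll e^{-\sqrt{|t|}}$. Fix also a real even $w_1$ such that
$\widehat w_1$ is smooth, compactly supported away from $0$, and equal to $1$ on the
support of $\widehat w$. The following estimate is proved in Section \ref{hard}.

\begin{prop}\label{key}
There is a $c\in(0,1)$ such that, for $1\le M\le N^{1/100}$ and
$M^{-c}\le L/\sqrt N\le M^c$,
\[
V_w(\sqrt N/M^2,L)\ll N^{2+\eps}M^{-c}.
\]
\end{prop}

Use \eqref{V} if $L\ge\sqrt N$, and otherwise use Lemma \ref{sym} with $F+\sqrt N$ in place
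of $F$. This gives
\begin{equation}\label{base}
V(F,L)\ll N^{1+\eps}L(F+\sqrt N)\qquad(L\ge1).
\end{equation}
Decompose the characteristic function of $[0,h]$ by the multipliers $\widehat w(L'\xi)$,
with $L'$ dyadic. Each piece is a superposition of translates of $w(\cdot/L')$ with total
mass $O(1)$, because $w=w*w_1$ and $\int w_1=0$. We use \eqref{base} for
$1\le L'<\sqrt NM^{-c}$ and the proposition for $\sqrt NM^{-c}\le L'\le\sqrt NM^c$. The
pieces with $L'<1$ together contribute $O(N^{1+\eps}F)$. The remaining ones add up to a
superposition of smooth weights of length $\sqrt NM^c$ with total mass
$O(hM^{-c}/\sqrt N)$, and to these we apply \eqref{V}. Thus
\begin{equation}\label{star}
V(F,h)\ll N^\eps(N^2M^{-c}+Nh^2M^{-2c})\qquad(F\le\sqrt N/M^2,\ h\ll N^{1-\eps}).
\end{equation}

If $L\le\sqrt N$, take $M=(\sqrt N/L)^{1/50}$ and $F'=F+\sqrt NM^{-c/2}$. Lemma \ref{sym}
and \eqref{star} give $V(F',L)\ll N^{1+\eps}LF'$, and hence
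\begin{equation}\label{caseA}
V(F,L)\ll N^{1+\eps}LF+N^{3/2+\eps}L(L/\sqrt N)^{c/100}.
\end{equation}
If $F\le\sqrt N$, take $M=(\sqrt N/F)^{1/50}$. Use \eqref{caseA} for $L\le\sqrt NM^{-c/2}$,
then \eqref{star} up to $L=\sqrt NM^c$, and \eqref{V} beyond. In each case
\[
V(F,L)\ll N^{1+\eps}LF+N^{3/2+\eps}LM^{-c^2/200}.
\]
Together with \eqref{V}, this proves the theorem with $\delta=10^{-4}c^2$. \qed

\subsection{Corollary \ref{cor}}

Part (i) is immediate. In (ii), the squared errors summed over $n\sim N$ and
$f\le N^{1/2-\eta}$ are $\ll N^{1+\eps-\delta\eta/2}L^2$ by the theorem. The claim follows
from Chebyshev's inequality. \qed

\subsection{Proposition \ref{key}}\label{hard}

Suppose that the proposition fails for every $c=1/j$. Then there are $\eps_j>0$ and
arbitrarily large $N$, with admissible $M$ and $L$, for which
$V_w>N^{2+\eps_j}M^{-1/j}$. By \eqref{V} we have $M\ge N^{\eps_j/2}$. Taking $N$ large
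enough for each $j$, we obtain a sequence satisfying \eqref{seq} along which
\[
L=\sqrt NM^{o(1)},\qquad V_w(\sqrt N/M^2,L)\gtrsim N^2,
\]
and along which \eqref{V} holds for $F\le N^{2/3}$ with $M^{o(1)}$ in place of $N^\eps$.
We derive a contradiction in five steps.

\paragraph{Step 1. Cells on which the error term is large.}
Let $F=\lceil\sqrt N/M\rceil$ and $\widehat w_0(\xi)=\sqrt2e^{\pi\xi^2/2}\widehat w(\xi)$, so
that also $w_0(t)\ll e^{-\sqrt{|t|}}$. Put
\[
G(x,\beta)=\frac1L\Big|\sum_nd(n)e^{-\pi(n-x)^2/L^2}e(n\beta)\Big|^2,\qquad
H(x,\beta)=\int G(x-Lt,\beta)w_0(t)\,dt .
\]
Norms of such functions are normalized, and are taken over $x\asymp N$, $0\le\beta\le1$.
Opening the square gives
\[
G=\frac1L\sum_{f\in\Z}e(f\beta)e^{-\pi f^2/2L^2}\sum_nd(n)d(n+f)e^{-2\pi(n+f/2-x)^2/L^2}
=\mathfrak m+\mathcal E ,
\]
where $\mathfrak m$ comes from the densities $\mu_{|f|}$ and $\mathcal E$ from the
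$\Delta_{|f|}$. All moments of $w$ vanish, so the $f$th Fourier coefficient of $H$ is
\[
\frac1Le^{-\pi f^2/2L^2}\int w\Big(\frac{x-t-|f|/2}{L}\Big)d\Delta_{|f|}(t).
\]
Thus $\|H\|_2\lesssim1$ by \eqref{V}, while the part $H'$ of $H$ with $|f|\le\sqrt N/M^2$
has $\|H'\|_2\gtrsim1$. Let $E$ be obtained by averaging $H$ over each of the arcs
$j/F\le\beta<(j+1)/F$. This averaging changes $H'$ by $O(\|H'\|_2/M)$ in norm. Since
$\|H'\|_2^2=\langle H,H'\rangle$, we have $\|E\|_2\gtrsim1$.

We next show that large values do not dominate this norm, in the sense that
\begin{equation}\label{L3}
E=E_0+E_1,\qquad\|E_0\|_3\lesssim1,\qquad\|E_1\|_2\lesssim M^{-1/2}.
\end{equation}
In $\mathfrak m$ we truncate the series for $\mu_f$ at $q=N$, replace
$\lambda_q(t-f/2)\lambda_q(t+f/2)$ by $\lambda_q(t)^2$, and use the same expression for
$f=0$. These changes cost $\lesssim1$. Poisson summation in $f$ then gives
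\[
\mathfrak m\lesssim1+L\sum_{q\le N}q^{-2}\sum_{a\in\Z,\ (a,q)=1}e^{-2\pi L^2(\beta-a/q)^2}.
\]
Let $\mathfrak M$ be the set of $\beta$ within $L^{-1}\log N$ of a fraction with
denominator at most $\sqrt F$. An arc of length $1/F$ contains $O(1+Z^2/F)$ fractions with
denominator at most $Z$. So on every such arc $\mathfrak M$ has density $\lesssim1/M$, and
$|\mathfrak m|1_{\beta\notin\mathfrak M}$ has mean $\lesssim1$. By Cauchy's inequality, the
part of $E$ coming from $\mathfrak M$ may be put into $E_1$.

Let $k$ be the Fej\'er kernel of order $\lceil F/2\rceil$, and let
\[
G_r(x,\alpha)=\E_{|x'-x|\le rL}\int_{[0,1]\setminus\mathfrak M}G(x',\beta)k(\alpha-\beta)\,d\beta .
\]
The rest of $E$ is $\lesssim G_{r_0}$ with $r_0=\log^3N$, and $G_{r_0}\lesssim F$ by
Parseval's identity. In the contribution of $\mathcal E$ to $G_r$, write the integral as
one over $[0,1]$ minus one over $\mathfrak M$. By \eqref{V}, together with Cauchy's
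inequality for the second integral, we get for $1\le r\lesssim F$
\[
G_r\le K+\mathcal E_r,\qquad 1\le K\lesssim1,\qquad
\|\mathcal E_r\|_2^2\lesssim r^{-2}+(rM)^{-1}.
\]
Let $100K\le\nu\lesssim F$ and $r=\nu r_0/(10K)$. If $G_{r_0}(x,\alpha)>\nu$, then by
positivity $G_r(x',\alpha)>10K$ whenever $|x'-x|\le(r-r_0)L$. Hence
\[
\nu\,\E\,1_{G_{r_0}>\nu}\ll\E\,G_r1_{G_r>10K}\ll\|\mathcal E_r\|_2^2
\lesssim\nu^{-2}+(\nu M)^{-1}.
\]
Splitting according to whether $G_{r_0}\le M$ proves \eqref{L3}.

Convolution in $x$ with $L^{-1}w_1(\cdot/L)$ leaves $E$ unchanged. We may therefore assume
that $E_0=L\,\partial_x\mathcal I$, where $\|L^j\partial_x^j\mathcal I\|_3\lesssim1$ for
$j=0,1,2$. From now on we use the coordinates $u=\sqrt{2x}$ and $v=\beta u$, for which
$du\,dv=dx\,d\beta$. Divide the range of $u$ into intervals $I$ of length $M$. A
\emph{cell} is a set $\tau=\{u\in I,\ j/F\le v/u<(j+1)/F\}$. Its sides have length
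$\asymp M$, and on it $E$ is a function $E_\tau(u)$. Put
$\phi_\tau=\frac d{du}(L\mathcal I/u)$. By the inequalities of H\"older and Markov, a
proportion $\gtrsim1$ of the cells are \emph{active} in the following sense. In normalized
norms on $I$,
\[
\|\phi_\tau\|_2\gtrsim1,\qquad\|E_\tau-\phi_\tau\|_2\le M^{-1/3},
\]
and $\phi_\tau$, its derivative and one of its primitives have $L^3$ norms $\lesssim1$.

\paragraph{Step 2. The fourth moment.}
This step will be used three times. Suppose that we have chosen a proportion $\gtrsim1$ of
the cells, and for each a function $g_\tau$ supported on $I$, with
\begin{equation}\label{hyp}
\int|g_\tau|^3\,du\lesssim M,\qquad\operatorname{Re}\int E_\tau g_\tau\,du\gtrsim M .
\end{equation}
Let $K\lesssim1$ exceed $\log N$, $(L/\sqrt N)^{\pm1}$ and all the factors $M^{o(1)}$
implied so far. Choose an integer $Q\lesssim1$ with $K=Q^{o(1)}$. Define
$g(u,v)=g_\tau(u)$ on the chosen cells and $g=0$ elsewhere. Then
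$\operatorname{Re}\E\,Hg\ge K^{-O(1)}$ and $\|Hg\|_{6/5}\le K^{O(1)}$. So we may discard any
set of relative measure $K^{-C}$, where $C$ is a large constant.

To consecutive Farey fractions $a/q<a'/q'$ of order $Q$ attach
$\gamma=\left(\begin{smallmatrix}q&q'\\ a&a'\end{smallmatrix}\right)\in SL_2(\Z)$. It is
determined by $p=(q,q')$, and it maps the positive quadrant onto the sector
$a/q<v/u<a'/q'$. Write the points of this sector as $\gamma y$, so that $u=p\cdot y$. The
Farey arcs with $\min(q,q')\le Q/Z$ have total length $O(1/Z)$. We may therefore keep only
the points with
\begin{equation}\label{reg}
K^{-O(1)}\le Qy_i/\sqrt N\le K^{O(1)}\qquad(i=1,2).
\end{equation}
Let $R=QK^{C'}$ with $C'$ a large constant, $D=R^2\log^3N$ and
$\chi(z)=e^{-\pi|z|^2/R^2}$. Define $\psi_y\in\mathcal H_D$ by
\[
\langle\varphi,\psi_y\rangle=\Theta(\rho(y)\varphi)\qquad(\varphi\in\mathcal H_D).
\]
By Lemma \ref{theta}(iii), the mean of $\|\psi_y\|^2$ over \eqref{reg} is at most
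$K^{O(1)}D$. Since there are at most $Q^2$ matrices $\gamma$, we may also discard the $y$
with $\|\psi_y\|^2>K^{C''}D$, for a large constant $C''$. For these we redefine
$\psi_y=0$, and we call the others \emph{good}. Finally, cut the $y$-plane into squares $B$
of integral side $\asymp MK^{-2C}/Q$. Keep the pairs $(B,\gamma)$ for which $B$ lies in
\eqref{reg} and $\gamma B$ lies in a cell, at distance at least $Q^4$ from its boundary.

Convolve the characteristic function of the good part of $B$ with $R^{-2}\chi$, transport
it by $\gamma$, and sum over the pairs. The resulting weight is at most $1$, and it
differs from $1$ by $O(K^{-C})$ in mean. By H\"older's inequality, a proportion
$K^{-O(1)}$ of the pairs therefore satisfy
\begin{equation}\label{pair}
\operatorname{Re}\,\E_{y\in B}1_{y\text{ good}}\int\chi(z)H(\gamma(y+z))\,
g_p(p\cdot(y+z))\,dz\ge Q^{2-o(1)},
\end{equation}
where $g_p=g_\tau$ for the chosen cell $\tau\supset\gamma B$. Hence there are squares $B$,
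of total area at least $NQ^{-2-o(1)}$, for each of which \eqref{pair} holds for a set
$\mathcal P$ of $Q^{2-o(1)}$ vectors $p$. Fix such a square, with centre $y_0$.

For $p\in\mathcal P$ write $\gamma y_0=u_0(1,\beta_0)$ and $\lambda=L/u_0$, and let
\[
\varphi(t)=\lambda^{-1/2}e^{-\pi t^2/\lambda^2}e(\beta_0t^2/2).
\]
If $z$ is a point of $\tau$ with coordinates $(x,\beta)$ and $|t|\le\log^3N$, then
\[
G(x-Lt,\beta)^{1/2}=\big|\Theta\big(\rho(z-t\lambda(1,\beta_0))\varphi\big)\big|+O(N^{-1/5}).
\]
Indeed, up to a constant phase the two weights differ by $MN^{-1/2}$ times a packet. Put
$\varphi_p=U_\gamma^{-1}\varphi$ and
$\mathbf e=\lambda\gamma^{-1}(1,\beta_0)=\lambda y_0/u_0$. Define
\begin{align*}
\Xi_p&=\int w_0(t)\rho(-t\mathbf e)\varphi_p\varphi_p^*\rho(-t\mathbf e)^*dt,\\
T_p=T_{p,y}&=\int\chi(z)g_p(p\cdot(y+z))\rho(z)\Xi_p\rho(z)^*dz .
\end{align*}
The Gaussian $\varphi_p$ has widths $O(QK)$ in position and frequency. So for
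$|z|\ll R\log N$ the function $\rho(z)\varphi_p$ lies in $\mathcal H_{D/2}$, up to a
negligible error. By Lemma \ref{theta}(i), \eqref{pair} becomes
\begin{equation}\label{low}
\operatorname{Re}\,\E_{y\in B}\langle T_p\psi_y,\psi_y\rangle\ge Q^{2-o(1)},
\qquad\text{where }\|\psi_y\|^2\le Q^{2+o(1)}.
\end{equation}

The variable $p\cdot y$ has density at most $Q^{o(1)}/M$, since $\max(q,q')>Q/2$. By
\eqref{toep} and \eqref{hyp}, $\E_y\|T_p\|_r^r\le Q^{2+o(1)}$ for $r=2,3$. Moreover the
$T_p$ are orthogonal in the Hilbert--Schmidt sense, whatever the $g_p$ are. To see this,
note that $\widehat T_p$ is negligible at distance $R^{-1}\log N$ from the line $\R p$, and
that it contains the factor $\widehat w_0(\xi\cdot\mathbf e)$, which vanishes unless
$|\xi|\ge QK^{-O(1)}$. Two of the lines make an angle $\gg Q^{-2}$, so these regions are
disjoint if $C'$ is large.

Let $T_p^\circ$ be formed from $g_p^\circ=g_p1_{|g_p|\le\nu}$, and put $A=\sum T_p$ and
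$A^\circ=\sum T_p^\circ$. Then
\[
\E\|A\|_\infty\ge Q^{2-o(1)},\qquad\E\|A\|_2^2\le Q^{4+o(1)},\qquad
\E\|A-A^\circ\|_2^2\le Q^{4+o(1)}/\nu .
\]
Take for $\nu$ a large fixed power of $K$, so that nothing is truncated if $|g_\tau|\le K$.
Since $\|AA^{\circ*}\|_2^{1/2}\ge\|A\|_\infty-\|A-A^\circ\|_\infty$, we obtain
\[
\sum_{p_1,\dots,p_4}\E\Tr(T^\circ_{p_1}T_{p_2}^*T_{p_3}T_{p_4}^{\circ*})
=\E\|AA^{\circ*}\|_2^2\ge Q^{8-o(1)} .
\]
For every $y$ we have $\|T_p^\circ\|_\infty\le Q^{o(1)}$ and $\|A^\circ\|_2\le Q^{2+o(1)}$.
So each term is at most $Q^{2+o(1)}$. By H\"older's inequality for Schatten norms, the
subsum with $p_2=p_3$ is at most $\E\sum_p\|T_p\|_3^2\|A^\circ\|_2^2\le Q^{22/3+o(1)}$.
The subsum with $p_1=p_4$ is at most $Q^{6+o(1)}$. The subsum defined by any other
equality $p_i=p_j$ is at most
\[
Q^{o(1)}\,\E\sum_p\|T_p\|_2\|A\|_2\|A^\circ\|_2\le Q^{7+o(1)}.
\]
Only $O(Q^4)$ terms belong to more than one of these subsums. Hence $Q^{6-o(1)}$ terms with
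distinct $p_i$ exceed $1$ in absolute value. Each trace is an integral over
$z_1,\dots,z_4$ against a bounded kernel that does not depend on $y$. So for $Q^{6-o(1)}$
quadruples of distinct $p_i\in\mathcal P$ there are $|t_i|\le Q^3$ with
\begin{equation}\label{res}
\Big|\E_{y\in B}{\prod}^*g^{(i)}(p_i\cdot y+t_i)\Big|\gtrsim1,\qquad
(g^{(i)})=(g^\circ_{p_1},g_{p_2},g_{p_3},g^\circ_{p_4}).
\end{equation}
All the arguments here stay inside the respective intervals $I$.

\paragraph{Step 3. Quadratic structure.}
Take a prime $\pp\sim10M$. For an active cell and $0\le\theta<1$, regard the values
$\phi_\tau(\theta+j)$, $\theta+j\in I$, as a function $\phi_{\tau,\theta}$ on $\F$, extended
by zero. By Sobolev's inequality, $\|\phi_{\tau,\theta}\|_3\lesssim1$.

Apply Step 2, with $g_\tau=\phi_\tau$, to that half of the active cells on which
$\sup_\theta\|\phi_{\tau,\theta}\|_{U^3}$ is smallest. In \eqref{res} restrict $y$ to a
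suitable coset of $\Z^2$, and expand the characteristic function of $B$ in characters of
$\F^2$. This loses a factor $\lesssim1$, and the character can be absorbed into $g^{(1)}$
and $g^{(4)}$. By \eqref{vN} the supremum is $\gtrsim1$ for one of these cells. It is
therefore $\gtrsim1$ for all cells of the other half.

For such a cell, choose $\phi=\phi_{\tau,\theta}$ with $\|\phi\|_{U^3}\gtrsim1$, and put
$\alpha(h,r)=\E_j\phi(j)\phi(j+h)e(rj/\pp)$. By Parseval's identity and the
Hausdorff--Young inequality,
\[
\sum_{h,r}|\alpha|^4=\pp\|\phi\|_{U^3}^8,\qquad\sum_{h,r}|\alpha|^2=\pp\|\phi\|_2^4,\qquad
\sum_r|\alpha(h,r)|^3\le\|\phi\|_3^6 .
\]
So $|\alpha|\gtrsim1$ on a graph $\Omega$ with $\gtrsim\pp$ points. Choose $c(h)$ with
$c\alpha=|\alpha|$ on $\Omega$. For $\Lambda\subset\Omega$ let
\[
\Pi_\Lambda\psi(j)=\E_{(h,r)\in\Lambda}c(h)\psi(j+h)e(rj/\pp).
\]
Then $\langle\Pi_\Lambda\phi,\phi\rangle\gtrsim1$. In particular
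$\Tr(\Pi_\Omega\Pi_\Omega^*)^2\gtrsim1$. This trace is at most $\pp|\Omega|^{-4}$ times the
number of additive quadruples in $\Omega$. The Balog--Szemer\'edi--Gowers theorem thus
gives $\Lambda_\tau\subset\Omega$ with $|\Lambda_\tau|\gtrsim\pp$ and
$|\Lambda_\tau+\Lambda_\tau|\lesssim\pp$.

\paragraph{Step 4. Linear structure.}
Let $k_\tau=\Pi_{\Lambda_\tau}\phi$, which is $\lesssim1$ pointwise. On $I$ define
$g_\tau(\theta+j+t)=k_\tau(j)$ for $j\in\Z$ and $0\le t\le\kappa$, and put $g_\tau=0$
elsewhere. By the bound for $\phi_\tau'$,
\[
\int\phi_\tau g_\tau\,du=\kappa\big(\pp\langle k_\tau,\phi\rangle+O(\kappa^{1/2}M^{1+o(1)})\big).
\]
So \eqref{hyp} holds for a sufficiently small $\kappa\gtrsim1$. Apply Step 2 to that half
of these cells for which the second coordinate takes the most values on $\Lambda_\tau$.
Passing to $\F^2$ as in Step 3 turns \eqref{res} into the hypothesis of Lemma \ref{quad}.
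Hence, for the cells of the other half, the second coordinate takes $\lesssim1$ values.

For such a cell there is an $r$ with
\[
\pp\lesssim\sum_h|\alpha(h,r)|^2\le\pp\,\|\widehat\phi\|_\infty^2\|\phi\|_2^2 .
\]
Thus $|\sum_j\phi_\tau(\theta+j)e(\sigma j)|\gtrsim M$ for some $\sigma\in[0,1]$. Replace
this sum by an integral against a smooth periodic weight, supported within a sufficiently
small distance $\gtrsim1$ of $\theta+\Z$, and expand the weight in a Fourier series. We
obtain a real $s_\tau$ with
\[
\Big|\int_I\phi_\tau(u)e(s_\tau u)\,du\Big|\gtrsim M .
\]
Partial integration in the two directions shows that $1\lesssim|s_\tau|\lesssim1$.

\paragraph{Step 5. Rational frequencies and Hecke operators.}
Apply Step 2 once more, with $g_\tau$ equal on $I$ to $e(s_\tau u)$ times a constant of
modulus one, and with $K\ge|s_\tau|^{\pm1}$. For each of the squares $B$, \eqref{res} says
that $|\sum(-1)^is_{p_i}p_i|\lesssim1/M$. By Lemma \ref{lin} we may shrink $\mathcal P$ so
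that \eqref{low} holds for $Q^{2-o(1)}$ vectors $p$ with a common frequency $s=s_B$. By
\eqref{toep}, up to a scalar of modulus one,
\[
T_p=\int\widehat\chi(\xi)\,\widehat\Xi_p(sp+\xi)\,\rho(sp^\perp+\xi^\perp)\,d\xi .
\]
Here $\widehat\Xi_p\ll1$, and $\widehat\chi$ is a probability density which is negligible
for $|\xi|\geq1$. Also, $T_p\psi_y$ is unchanged if $\psi_y$ is projected to
$\mathcal H_{D/2}$. So for a proportion $Q^{-o(1)}$ of the $y\in B$ there are a point
$\zeta$ with $|\zeta|\le1$ and a unit vector $\psi_y'\in\mathcal H_{D/2}$ such that
\[
\sum_{k\in\Z^2,\ |k|\le2Q}|\langle\rho(sk)\rho(\zeta)\psi_y',\psi_y\rangle|\ge Q^{3-o(1)} .
\]
By Lemma \ref{rat}, $|s|=\sqrt r+O(Q^{-2+o(1)})$ for a positive rational $r$ of height
$Q^{o(1)}$. We may take $s>0$, and by the pigeonhole principle we may take $r$ to be the
same for all squares. For $y$ in a set of area $NQ^{-2-o(1)}$ we have thus found vectors
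\[
f_y=Q^{-2}\sum_{|k|\le2Q}c_k\rho(sk)\rho(\zeta)\psi_y',\quad|c_k|\le1,
\qquad\text{with}\quad\Theta(\rho(y)f_y)\ge Q^{1-o(1)}.
\]
Here we used that $f_y$ lies in $\mathcal H_D$ up to a negligible error.

Let $P=Q^{1/100}$. For each prime $\ell\sim P$, multiply each matrix in Lemma
\ref{theta}(ii) on the left by an element of $SL_2(\Z)$ so as to minimize its norm. Let
$\mathcal G$ consist of the resulting matrices and their negatives. The rows of
$\sqrt\ell\,g$ span one of the $\ell+1$ sublattices of index $\ell$ in $\Z^2$. If
$\|g\|\sim Y$, this lattice has a nonzero vector of length $O(\sqrt P/Y)$, and such a
vector determines it. So $Y\ll\sqrt P$, and for each $\ell$ there are $O(P/Y^2)$ matrices
with $\|g\|\sim Y$.

Discard those $y$ for which some $gy$ has first coordinate less than $\sqrt N/Q^2$ in
absolute value. They have area $O(P^3NQ^{-3})$. From the rest select a
$10\sqrt D$-separated set $\mathcal Y$ with $|\mathcal Y|\ge NQ^{-4-o(1)}$. By Lemma
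\ref{theta}(i) and (ii), there are coefficients $|c_{g,y}|\le1$ such that the functions
$\mathcal F_g=\sum_{y\in\mathcal Y}c_{g,y}U_g\rho(y)f_y$ satisfy
\[
\Big|\sum_{g\in\mathcal G}\Theta(\mathcal F_g)\Big|\ge P^{3/2}|\mathcal Y|Q^{1-o(1)} .
\]
If $\|g\|\sim Y$, the expansion of $\mathcal F_g$ in the functions $\rho(z)h_0$ involves
only $|z|\le Y\sqrt NQ^{-1+o(1)}$. By Cauchy's inequality and Lemma \ref{theta}(iii), there
is therefore a dyadic $Y$ with
\begin{equation}\label{amp}
Y^2\Big\|\sum_{\|g\|\sim Y}\mathcal F_g\Big\|^2\ge P^3|\mathcal Y|Q^{-o(1)} .
\end{equation}

We now bound the left side from above. By the separation of $\mathcal Y$, we have
$\|\mathcal F_g\|^2\ll|\mathcal Y|$. For given $g$, the number of $g'$ with $\|g'\|\sim Y$
and $g^{-1}g'\in SL_2(\Z)$ is $\ll\min(Y^4,P/Y^2)\le P^{2/3}$. These pairs contribute
$O(P^{8/3}|\mathcal Y|)$.

For any other pair write $g^{-1}g'=\gamma/\sqrt{\ell\ell'}$, with $\gamma$ integral, and
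consider
\[
\omega=\langle U_g\rho(y)f_y,\,U_{g'}\rho(y')f_{y'}\rangle .
\]
For given $y$ this is negligible for all but $O(Y^2)$ points $y'\in\mathcal Y$, since
$y'$ must lie within $O(\sqrt D)$ of a segment of length $O(Y^2\sqrt D)$. Moving the
unitary operators past the sums over $k$, we have
$\omega=\langle\mathcal B\psi_y',\mathcal B'\psi''\rangle$ with $\|\psi''\|=1$. Here
$\mathcal B$ and $\mathcal B'$ are combinations, with coefficients at most $Q^{-2}$, of the
operators $\rho(sk)$ and $\rho(s'g^{-1}g'k)$ respectively. Put
$\mathcal X=\mathcal B'^*\mathcal B$. By \eqref{mehler} and the relation
$s'/s=1+O(Q^{-2+o(1)})$,
\[
|\omega|^2\le\|\mathcal X\psi_y'\|^2\ll\Tr(J\mathcal X^*\mathcal X)\le Q^{-2+o(1)}\mathcal Z ,
\]
where $\mathcal Z$ counts the $k,k'\in\Z^2$ of length at most $4Q$ with
\[
|k-\gamma k'/\sqrt{\ell\ell'}|\le P^2/Q .
\]
Each of $k,k'$ determines the other.

If $\ell=\ell'$, then $\gamma k'=\ell k$ while $\gamma\not\equiv0\pmod\ell$. So
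$\mathcal Z\ll Q^2/P$. There are $O(P^3/Y^4)$ such pairs $g,g'$, and they contribute at
most $P^{5/2}|\mathcal Y|Q^{o(1)}$ to the left side of \eqref{amp}.

If $\ell\ne\ell'$, then $\|k_i\sqrt{\ell\ell'}\|\ll P^3/Q$ for both coordinates of $k$.
Since $\|n\sqrt{\ell\ell'}\|\gg1/(Pn)$ for $n\ge1$, the possible values of $k_i$ are
$\gg Q/P^4$ apart, and $\mathcal Z\ll P^8$. These pairs contribute at most
$P^8|\mathcal Y|Q^{-1+o(1)}\le|\mathcal Y|$.

Altogether the left side of \eqref{amp} is at most $P^{8/3}|\mathcal Y|Q^{o(1)}$. This
contradiction proves the proposition, and with it Theorem \ref{main}. \qed

\end{document}
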